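\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Semiclassical states near a critical manifold:\\
a short proof of the multiplicity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of the multiplicity theorem of Ambrosetti,
Malchiodi and Secchi for the problem
\begin{equation}\tag{NLS}\label{NLS}
-\e^2\Delta u+u+V(x)u=K(x)u^p,\qquad u\in H^1(\Rn),\quad u>0,
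\end{equation}
where $n\geq2$, $p>1$ and $(n-2)p<n+2$. Secchi's thesis \cite{S} treats
several independent problems. We are concerned with its main theorem on
Schr\"odinger equations, in the scalar form of Chapter~4 (see also
\cite{AMS}) and in the magnetic form of Chapter~5 (see also \cite{CS}).
Our standing hypotheses are:
\begin{description}
\item[$(V)$] $V\in C^2(\Rn)$ is bounded and $\inf(1+V)>0$;
\item[$(K)$] $K\in C^2(\Rn)$ is bounded and positive.
\end{description}
Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$, and put
\[
z_y(x)=\Big(\frac{1+V(y)}{K(y)}\Big)^{\frac1{p-1}}U\big(\sqrt{1+V(y)}\,x\big),
\qquad
\Lambda=\frac{(1+V)^\theta}{K^{2/(p-1)}},\qquad
\theta=\frac{p+1}{p-1}-\frac n2>0 .
\]
A \emph{nondegenerate critical manifold} of $\Lambda$ is a smooth compact
manifold $M\subset\Rn$, without boundary, on which $\n\Lambda=0$ and such that
$D^2\Lambda(m)$ is nondegenerate on the normal space $\nu_m$ for every
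$m\in M$. For $K\equiv1$ these are exactly the nondegenerate critical manifolds
of $V$. We write $\cat(M)$ for the Lusternik--Schnirelman category, and
$\ell(M)$ for one plus the largest number of real cohomology classes of positive
degree with nonzero cup product.

\begin{theorem}\label{th:main}
Assume $(V)$ and $(K)$, and let $M$ be a nondegenerate critical manifold of
$\Lambda$. For all small $\e>0$, problem \eqref{NLS} has at least
$\cat(M)\geq\ell(M)$ distinct solutions that concentrate near $M$. Precisely,
each of these solutions $u$ has a centre $y$ such that
\begin{equation}\label{eq:conc}
\dist(y,M)+\big\|\,|u(y+\e\,\cdot)|-z_y\big\|_\infty=o(1)\qquad\text{as }\e\to0 .
\end{equation}
\end{theorem}

Thus, along a subsequence of any sequence $\e\to0$, the centres tend to a point
of $M$ and the solutions tend to zero uniformly away from that point.

\begin{theorem}\label{th:mag}
Assume in addition that $A\in C^1(\Rn,\Rn)$ and that $A$, $DA$, $D^2V$, $D^2K$
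are bounded. For all small $\e>0$, the equation
\[
\Big(\frac\e i\n-A(x)\Big)^2u+u+V(x)u=K(x)|u|^{p-1}u,\qquad u\in H^1(\Rn,\C),
\]
has at least $\cat(M)\geq\ell(M)$ distinct orbits $\{e^{i\sigma}u\}$ of
solutions satisfying \eqref{eq:conc}.
\end{theorem}

These statements contain those of \cite{S}, where the lower bound is $\ell(M)$
and $D^2V$ is always assumed bounded.

Earlier work falls into two groups. Variational methods allow general
nonlinearities. They yield several solutions near sets of minima
\cite{CL,CJT}, and one solution near more general critical sets \cite{BT}.
The second group uses the finite dimensional reduction of Floer and Weinstein
\cite{FW}, Oh \cite{Oh}, and Ambrosetti, Badiale and Cingolani \cite{ABC}. The
proofs that we know for a general manifold $M$ belong to this group and follow
the scheme of \cite{AMS}; see \cite{CS}, \cite[Chapter~8]{AM} and, for the
fractional equation, \cite{Chen}. One proves that the linearized operator is
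uniformly invertible, estimates the correction to the approximate solution and
its derivative, and expands the reduced functional in $C^1$. A theorem of
Conley--Zehnder type \cite{Chang} then gives $\ell(M)$ critical points.

We also use a reduction, but set it up so that $\e=0$ is an ordinary value of
the parameter. This has three consequences.
\begin{description}
\item[$(i)$] The linearization has to be inverted only at $\e=0$, and the
ordinary implicit function theorem does the rest. The uniform invertibility
lemma, which is the longest step in \cite{S}, disappears.
\item[$(ii)$] The reduced functional converges in $C^2$, simply by continuity.
The proof of Theorem~\ref{th:main} needs no error estimate and no expansion,
and does not separate the cases $p<2$ and $p\geq2$.
\item[$(iii)$] With $C^2$ convergence, the problem reduces to a function on $M$
itself. Conley theory is not needed, and the count improves to $\cat(M)$.
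\end{description}

The individual devices are not new. Rescaling around a variable centre is
common; see \cite{Ye} for a geometric instance. The obstacle to $(i)$ is that
the linearized operators do not converge in norm as $\e\to0$. Magnus \cite{Mag}
and Recke and Omel'chenko \cite{RO} meet this obstacle with generalized
implicit function theorems. We remove it by the classical fact that a compact
factor turns strong convergence into norm convergence. A fixed point form of
the reduction, and a lemma separating the solutions, appear for the Choquard
equation in \cite{S26}. The argument in $(iii)$ goes back to Reeken \cite{Re}
and Weinstein \cite{We}; see also \cite{ACE}.

\medskip
\noindent{\bf Notation}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $H^1=H^1(\Rn)$, and $\|\cdot\|_q$ that of
$L^q$. Integrals are over $\Rn$, $B_r=\{|x|<r\}$, and $\de_j=\de/\de x_j$.
\item $R$ is fixed so that $M\subset B_R$. Constants and limits as $\e\to0$ are
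uniform in $|y|\leq R$.
\item A map depending on $\e\geq0$ and on other variables is called
\emph{regular} if it is differentiable in the other variables, and both the map
and this derivative are jointly continuous in all the variables, including at
$\e=0$. The implicit function theorem with a continuous parameter, applied to a
regular map, produces a regular map.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We quote three classical facts.
\begin{description}
\item[(P1)] $U'(r)<0$ for $r>0$, and $U$, $\n U$, $D^2U$ decay exponentially.
In $H^1$, the kernel of $-\Delta+1-pU^{p-1}$ is spanned by
$\de_1U,\dots,\de_nU$, and the kernel of $-\Delta+1-U^{p-1}$ is spanned by $U$.
See \cite{Kw}, or \cite[Section~2.1]{CGNT} for a short proof of the
nondegeneracy. The earlier proofs rely on this fact too.
\item[(P2)] Let $v\in H^1$ solve $-\dv(a\n v)=g$ weakly, where the matrix $a$
is bounded, Lipschitz and uniformly elliptic, and
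$|g|\leq C(|\n v|+|v|+|v|^p+\mathbf 1_{B_1})$. Then
$v\in H^2\cap W^{1,\infty}$, with a bound depending only on $\|v\|$ and on the
constants involved. This is the usual subcritical bootstrap of the interior
$L^q$ estimates \cite[Chapter~9]{GT}.
\item[(P3)] A $C^1$ function on a smooth compact manifold $M$ without boundary
has at least $\cat(M)$ critical points, and $\cat(M)\geq\ell(M)$. This is the
Lusternik--Schnirelman theorem; see \cite{Chang}.
\end{description}

We first move the point $y$ to the origin. Choose $\rho\in C_0^\infty(\Rn)$
with $\rho=1$ on $B_1$ and $|\n\rho|\leq1/(4R)$. For $|y|<2R$ the map
$\varphi_y(x)=x+\rho(x)y$ is a diffeomorphism of $\Rn$. The substitution
\begin{equation}\label{eq:sub}
v(x)=u(\varphi_y(\e x))
\end{equation}
transforms the energy
$\e^{-n}\int\big[\frac12\e^2|\n u|^2+\frac12(1+V)u^2-\frac1{p+1}Ku_+^{p+1}\big]$
into
\begin{equation}\label{eq:f}
f(\e,y,v)=\int\Big[\frac12\,a(y,\e x)\n v\cdot\n v+\frac12\,b(y,\e x)v^2
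-\frac1{p+1}\,k(y,\e x)v_+^{p+1}\Big]dx ,
\end{equation}
where, with $\mu=\det D\varphi_y\geq1/2$,
\[
a=\mu\,(D\varphi_y^{T}D\varphi_y)^{-1},\qquad
b=\mu\,(1+V\circ\varphi_y),\qquad k=\mu\,K\circ\varphi_y .
\]
Here $a$ and $b$ are uniformly positive. The three coefficients do not depend
on $y$ outside the support of $\rho$. Hence they are continuous and bounded,
together with their $y$-derivatives of order at most two. This is the only
purpose of $\rho$: if $D^2V$ and $D^2K$ are bounded, one may take
$\rho\equiv1$ and $v=u(y+\e\,\cdot)$.

By dominated convergence, if $c$ is bounded and continuous and
$1\leq q<\infty$, then
\begin{equation}\label{eq:dc}
(\e,y,g)\longmapsto c(y,\e\,\cdot)\,g\quad\text{is continuous from }
[0,\infty)\times B_{2R}\times L^q\text{ to }L^q .
\end{equation}
Since $H^1\subset L^{p+1}$, it follows that $f$ is regular. So is $\n_yf$,
because its components have the form \eqref{eq:f}, with $a,b,k$ replaced by
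their first $y$-derivatives.

At $\e=0$ the coefficients are the constants $\mathrm{Id}$, $1+V(y)$, $K(y)$.
Thus $z_y$ is a critical point of $f(0,y,\cdot)$. By (P1) and scaling, the
kernel $Z_y$ of its Hessian is spanned by $\de_1z_y,\dots,\de_nz_y$, and
\begin{equation}\label{eq:level}
f(0,y,z_y)=\Big(\frac12-\frac1{p+1}\Big)K(y)\int z_y^{p+1}=C_1\Lambda(y),
\qquad C_1=C_1(n,p)>0 .
\end{equation}

One subspace is complementary to all the kernels $Z_y$. Fix a nonzero, radial,
nonincreasing function $\chi\in C_0^\infty(B_1)$ and set
\[
Pv=\int v\,\n\chi\in\Rn,\qquad X=\{v\in H^1: Pv=0\}.
\]
Let $Q(v)$ be the matrix with columns $P\de_1v,\dots,P\de_nv$.

\begin{lemma}\label{lem:X}
One has $z_y\in X$ and $H^1=X\oplus Z_y$. Moreover, there is $\delta>0$ with
the following property. If $|y|\leq R$, $v\in X$ and $\|v-z_y\|_\infty<\delta$,
then $Q(v)$ is invertible and $v(\cdot+h)\notin X$ for $0<|h|<\delta$.
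\end{lemma}

\begin{proof}
By radial symmetry, $Pz_y=0$ and
$Q(z_y)=\frac1n\big(\int\n z_y\cdot\n\chi\big)\mathrm{Id}$. The integral is
positive, which proves the first assertion. Integration by parts shows that $Q$
is continuous for the norm $\|\cdot\|_\infty$. So, for $\delta$ small, all the
matrices $Q(v(\cdot+h))$ with $|h|<\delta$ are as close to $Q(z_y)$ as we wish.
Then $Q(v)$ is invertible, and
$P(v(\cdot+h))=\big(\int_0^1Q(v(\cdot+th))\,dt\big)h\neq0$ for $0<|h|<\delta$.
\end{proof}

\section{The finite dimensional reduction}\label{sec:red}

\begin{lemma}\label{lem:v}
There is a regular map $v(\e,y)\in X$, defined for small $\e\geq0$ and
$|y|\leq R$, such that $v(0,y)=z_y$ and $v(\e,y)$ is a critical point of
$f(\e,y,\cdot)$ restricted to $X$.
\end{lemma}

\begin{proof}
Define $T=T(\e,y)\colon X\to X^*$ and $N=N(\e,y,v)\in X^*$ by
\[
\langle Tv,\phi\rangle=\int\big[a(y,\e x)\n v\cdot\n\phi+b(y,\e x)v\phi\big],
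\qquad
\langle N,\phi\rangle=\int k(y,\e x)v_+^p\phi .
\]
The operators $T$ are uniformly coercive, so their inverses are uniformly
bounded. We have to solve
\[
F(\e,y,v):=v-T(\e,y)^{-1}N(\e,y,v)=0,\qquad v\in X .
\]

\noindent{\sl Step 1: $F$ is regular.}
By \eqref{eq:dc}, $T$ is strongly differentiable in $y$, and both $T$ and
$\de_yT$ are strongly continuous in $(\e,y)$. The identity
$T_1^{-1}-T_2^{-1}=T_1^{-1}(T_2-T_1)T_2^{-1}$ gives the same properties for
$T^{-1}$, with $\de_y(T^{-1})=-T^{-1}(\de_yT)T^{-1}$.

Again by \eqref{eq:dc}, $N$ is regular. In particular $D_vN$ is multiplication
by $p\,k(y,\e x)v_+^{p-1}$, which varies continuously in $L^{(p+1)/(p-1)}$.
Multiplication by an element of this space is a compact operator $X\to X^*$:
approximate the element by bounded functions of compact support, and use
H\"older's inequality and Rellich's theorem.

It follows that $F$ and $\de_yF$ are continuous. Since a bounded, strongly
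convergent sequence of operators converges uniformly on compact sets,
\[
D_vF=\mathrm{Id}-T^{-1}D_vN
\]
is continuous \emph{in the operator norm}.

\smallskip
\noindent{\sl Step 2: $D_vF(0,y,z_y)$ is invertible.}
This operator is a compact perturbation of the identity, so injectivity
suffices. If $\phi\in X$ lies in its kernel, the linear form
$D_v^2f(0,y,z_y)[\phi,\cdot\,]$ vanishes on $X$. It also vanishes on $Z_y$,
because the Hessian is symmetric. By Lemma~\ref{lem:X} it vanishes on $H^1$,
and so $\phi\in Z_y\cap X=\{0\}$.

\smallskip
Since $F(0,y,z_y)=0$, the implicit function theorem applies at each point of
the compact set $\{(0,y,z_y):|y|\leq R\}$. By local uniqueness, finitely many of
the local solutions fit together to give $v(\e,y)$ for small $\e$.
\end{proof}

\section{The finite dimensional functional}\label{sec:Phi}

Set $\Phi_\e(y)=f(\e,y,v(\e,y))$.

\begin{lemma}\label{lem:Phi}
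One has $\Phi_0=C_1\Lambda$, and the map $(\e,y)\mapsto\n\Phi_\e(y)$ is regular.
\end{lemma}

\begin{proof}
The first assertion is \eqref{eq:level}. The derivatives $\de_yv$ lie in the
fixed space $X$, on which $D_vf$ vanishes. Therefore
\begin{equation}\label{eq:grad}
\n\Phi_\e(y)=(\n_yf)(\e,y,v(\e,y)),
\end{equation}
and the right-hand side is a composition of regular maps.
\end{proof}

For $\e>0$, let $u_{\e,y}$ be the function that corresponds to $v(\e,y)$ under
\eqref{eq:sub}.

\begin{lemma}\label{lem:u}
For small $\e>0$ and $|y|\leq R$ the following hold.
\begin{description}
\item[(a)] $\|u_{\e,y}(y+\e\,\cdot)-z_y\|_\infty=o(1)$.
\item[(b)] The map $y\mapsto u_{\e,y}$ is injective.
\item[(c)] If $\n\Phi_\e(y)=0$, then $u_{\e,y}$ solves \eqref{NLS}.
\end{description}
\end{lemma}

\begin{proof}
Write $v=v(\e,y)$, $u=u_{\e,y}$ and $\tilde v=u(y+\e\,\cdot)$. By
Lemma~\ref{lem:v} there is a bounded multiplier $\lambda=\lambda(\e,y)\in\Rn$
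such that
\begin{equation}\label{eq:mult}
D_vf(\e,y,v)[\phi]=\lambda\cdot P\phi\qquad\text{for all }\phi\in H^1 .
\end{equation}
By (P2), $v$ is bounded in $H^2\cap W^{1,\infty}$.

(a) The difference $v-z_y$ tends to zero in $L^2$ and is uniformly Lipschitz,
so it tends to zero uniformly. On $B_{1/\e}$ we have $\tilde v=v$. On the
complement of this ball, $\tilde v$ and $v$ have the same range, and $v$ and
$z_y$ are both $o(1)$. This proves (a), and also shows that $\tilde v\in X$.

(b) Suppose that $u_{\e,y'}=u$, and let $h=(y'-y)/\e$. Then $\tilde v$ and
$\tilde v(\cdot+h)$ both lie in $X$. By (a),
$\|z_y(\cdot+h)-z_{y'}\|_\infty=o(1)$. Comparing the maximum points gives
$h=o(1)$, and so $h=0$ by Lemma~\ref{lem:X}.

(c) Keep $u$ fixed and let the centre $\eta$ vary. The quantity
$f(\e,\eta,u(\varphi_\eta(\e\,\cdot)))$ is the energy of $u$, so it does not
depend on $\eta$. Since $u\in H^2$, the map
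$\eta\mapsto u(\varphi_\eta(\e\,\cdot))$ is differentiable into $H^1$. Its
$j$-th partial derivative at $\eta=y$ equals $\e^{-1}\de_jv$ on the support of
$\chi$. Hence \eqref{eq:grad} and \eqref{eq:mult} give the Pohozaev type
identity
\begin{equation}\label{eq:poh}
\e\,\de_{y_j}\Phi_\e(y)+\lambda\cdot P\de_jv=0,\qquad j=1,\dots,n .
\end{equation}
If $\n\Phi_\e(y)=0$, then $\lambda=0$, because $Q(v)$ is invertible. Thus
$-\e^2\Delta u+(1+V)u=Ku_+^p$. Testing with the negative part of $u$ gives
$u\geq0$. Finally $u\not\equiv0$ by (a), and $u>0$ by the strong maximum
principle.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $m\in M$ let $\Pi_m$ be the orthogonal projection onto $\nu_m$, and
consider the equation
\[
\Pi_m\n\Phi_\e(m+t)=0,\qquad t\in\nu_m .
\]
By Lemma~\ref{lem:Phi}, its left-hand side is regular in any local frame of the
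normal bundle. For $\e=0$ it vanishes at $t=0$, where its derivative in $t$ is
the invertible map $C_1\Pi_mD^2\Lambda(m)|_{\nu_m}$. As $M$ is compact, the
implicit function theorem gives, for small $\e$, a $C^1$ solution $t_\e(m)$ on
all of $M$, and $t_\e\to0$ uniformly.

The map $m\mapsto m+t_\e(m)$ is a section of a tubular neighbourhood of $M$.
So it is injective, and the range of its differential at $m$ is complementary
to $\nu_m$. By (P3), the function $m\mapsto\Phi_\e(m+t_\e(m))$ has at least
$\cat(M)$ critical points. If $m$ is one of them and $y=m+t_\e(m)$, then
$\n\Phi_\e(y)$ is orthogonal both to that range and to $\nu_m$, and hence is
zero. We have found $\cat(M)$ distinct critical points of $\Phi_\e$ at distance
$o(1)$ from $M$. Lemma~\ref{lem:u} turns them into distinct solutions
satisfying \eqref{eq:conc}.
\end{proof}

\begin{remark}
The scalar statements in \cite{S} leave the compactness of $M$ implicit. It is
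used in their proofs, and it is necessary. For $n=2$, $K\equiv1$ and
$V=(2+\tanh x_1)\,x_2^2/(1+x_2^2)$, the line $x_2=0$ is critical and normally
nondegenerate. Yet \eqref{NLS} has no solution, since testing with $\de_1u$
would give $\int u^2\,\de_1V=0$.
\end{remark}

\begin{remark}
Lemmas \ref{lem:X}--\ref{lem:u} hold for every $R$ and do not involve $M$. So
the sublevel argument of \cite{S} for sets of local extrema applies as well.
Let $\Sigma$ be compact, let $\Omega$ be a bounded open neighbourhood of
$\Sigma$, and suppose that $\max_\Sigma\Lambda<c<\min_{\de\Omega}\Lambda$. For
small $\e$ the set $\{y\in\Omega:\Phi_\e(y)\leq C_1c\}$ is compact and contains
$\Sigma$. It therefore contains at least $\cat(\Sigma,\Omega)$ critical points
of $\Phi_\e$. For maxima one uses $-\Phi_\e$.
\end{remark}

\section{Magnetic fields}\label{sec:mag}

Two points are new in Theorem~\ref{th:mag}. The space $X$ must also fix the
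phase, and one term of $\n\Phi_\e$ needs an estimate because $A$ is only of
class $C^1$.

\begin{proof}[Proof of Theorem~\ref{th:mag}]
Regard $H^1(\Rn,\C)$ as a real space. The hypotheses imply that $\n V$ and
$\n K$ are bounded, so we take $\rho\equiv1$. For a function $g$ write
$g_\e(x)=g(y+\e x)$. The functional is now
\[
f(\e,y,v)=\int\Big[\frac12|\n v-iA_\e v|^2+\frac12(1+V_\e)|v|^2
-\frac1{p+1}K_\e|v|^{p+1}\Big],
\]
and it is regular by \eqref{eq:dc}. At $\e=0$, the factor $e^{iA(y)\cdot x}$
removes the magnetic potential. So $\zeta_y=e^{iA(y)\cdot x}z_y$ is a critical
point of $f(0,y,\cdot)$ at level $C_1\Lambda(y)$. By (P1), applied to the real
and imaginary parts, the kernel $Z_y$ of its Hessian consists of the functions
\begin{equation}\label{eq:ker}
\phi=e^{iA(y)\cdot x}(c\cdot\n z_y+ic_0z_y),\qquad c\in\Rn,\ c_0\in\R .
\end{equation}
Equivalently, $Z_y$ has the basis $\de_1\zeta_y,\dots,\de_n\zeta_y,i\zeta_y$.

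\smallskip
\noindent{\sl Step 1: the reduction.}
Choose $\chi$ as before, with $|x|\,\|A\|_\infty\leq1$ on its support. Set
\[
Pv=\Big(\re\int v\,\n\chi,\ \im\int v\chi\Big)\in\R^{n+1},\qquad X=\ker P,
\]
and let $Q(v)$ have the columns $P\de_1v,\dots,P\de_nv,P(iv)$. We have
$\zeta_y\in X$, since $\re\zeta_y$ is even and $\im\zeta_y$ is odd.

We claim that $Q(\zeta_y)$ is invertible. Write $\alpha=A(y)$ and $z=z_y$. On
the support of $\chi$ we have $\cos(\alpha\cdot x)>0$ and
$(\alpha\cdot x)\sin(\alpha\cdot x)\geq0$. Since $z$ and $\chi$ are radial and
nonincreasing, there are $s_1,s_2\geq0$ with
\[
\int\sin(\alpha\cdot x)\,\chi\n z=-s_1\alpha,\qquad
\int\sin(\alpha\cdot x)\,z\n\chi=-s_2\alpha .
\]
If $\phi$ is as in \eqref{eq:ker} and $P\phi=0$, then
\[
c_0\int\cos(\alpha\cdot x)\,z\chi=s_1\,\alpha\cdot c,\qquad
\int\cos(\alpha\cdot x)(c\cdot\n z)(c\cdot\n\chi)+s_2\,c_0\,\alpha\cdot c=0 .
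\]
The first equation gives $c_0\,\alpha\cdot c\geq0$. The integral in the second
is positive unless $c=0$. Hence $c=0$, and then $c_0=0$, as claimed.

Lemma~\ref{lem:X} now holds for $\zeta_y$, with the same proof and with
$e^{i\sigma}v(\cdot+h)$, $0<|(h,\sigma)|<\delta$, in place of $v(\cdot+h)$.
The proof of Lemma~\ref{lem:v} uses only one $y$-derivative of the
coefficients, and it applies too. Indeed the quadratic part of $f$ is uniformly
coercive, since $|\n v|\leq|\n v-iA_\e v|+\|A\|_\infty|v|$, and $D_vN$ is
multiplication by a real $2\times2$ matrix varying continuously in
$L^{(p+1)/(p-1)}$. In particular \eqref{eq:grad} holds.

In Lemma~\ref{lem:u}, part (a) holds with $\zeta_y$ in place of $z_y$. In part
(c), phase invariance adds the equation $\lambda\cdot P(iv)=0$ to
\eqref{eq:poh}, so again $\lambda=0$ and $u_{\e,y}$ is a solution. In part (b),
suppose that $u_{\e,y'}=e^{i\sigma}u_{\e,y}$ with $|\sigma|\leq\pi$. The moduli
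give $h=o(1)$, and then the values at $y'$ give $\sigma=o(1)$. So $h=0$, and
different centres give different orbits.

It remains to show that $\n\Phi_\e$ is regular, for then the argument of
Section~\ref{sec:main} applies. If $A$ is $C^2$ with bounded derivatives, this
follows as in Lemma~\ref{lem:Phi}. The next two steps prove it for $A\in C^1$.

\smallskip
\noindent{\sl Step 2: $v=v(\e,y)$ is continuous into $H^2$, and $w=v-\zeta_y$
satisfies $\|w\|_{H^2}\leq C\e$.}
The functions $A,V,K$ are Lipschitz, and $\zeta_y$, $\n\zeta_y$ decay
exponentially. Hence $D_vf(\e,y,\zeta_y)=O(\e)$ in $(H^1)^*$, and so
\[
\Big(\int_0^1D_vF(\e,y,\zeta_y+tw)\,dt\Big)w=-F(\e,y,\zeta_y)=O(\e).
\]
The operator on the left tends in norm to the invertible operator
$D_vF(0,y,\zeta_y)$. Thus $\|w\|\leq C\e$. It follows that $D_vf(\e,y,v)$ is
$O(\e)$, and so is the multiplier $\lambda=(\lambda',\lambda_0)$. Now
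\eqref{eq:mult} reads
\[
\Delta v=2iA_\e\cdot\n v
+\big(i\e(\dv A)_\e+|A_\e|^2+1+V_\e-K_\e|v|^{p-1}\big)v
-\lambda'\cdot\n\chi-i\lambda_0\chi .
\]
By (P2), $v$ is bounded in $L^\infty$. So the right-hand side is continuous in
$(\e,y)$ with values in $L^2$, and differs from its value at $\e=0$ by $O(\e)$
in $L^2$. Both claims follow.

\smallskip
\noindent{\sl Step 3: $\n\Phi_\e$ is regular.}
Fix $j$, put $g=\de_jA$, and let $J=\im(\bar v\n v)-A_\e|v|^2$. By
\eqref{eq:grad},
\[
\de_{y_j}\Phi_\e(y)=\int\Big[\frac12(\de_jV)_\e|v|^2
-\frac1{p+1}(\de_jK)_\e|v|^{p+1}\Big]-S(\e,y),\qquad S=\int g_\e\cdot J .
\]
The first integral is regular as before. The current $J$ is regular with values
in $L^1$, and by Step~2 it is continuous with values in $W^{1,1}$. At $\e=0$ it
vanishes for all $y$, and hence so do $S$ and $\de_yJ$. For $\e>0$ we take
$y+\e x$ as the variable of integration in $S$, differentiate, and use
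$\int\de_rJ=0$. This gives
\begin{equation}\label{eq:S}
\de_{y_r}S=\int g_\e\cdot\de_{y_r}J-\frac1\e\int\big(g_\e-g(y)\big)\cdot\de_rJ .
\end{equation}
The right-hand side is continuous for $\e>0$, and we must show that it tends to
zero with $\e$. The first term does, since $\de_yJ\to0$ in $L^1$.

For the second term, insert $v=\zeta_y+w$ in $J$. The part without $w$ is
$(A(y)-A_\e)z_y^2$. So, with $\omega=|w|+|\n w|+|D^2w|$ and some $\kappa>0$,
\[
|\n J|\leq C\big(\e\,e^{-2\kappa|x|}+e^{-\kappa|x|}\omega+\omega^2\big).
\]
By Step~2, $\|\omega\|_2\leq C\e$. The Cauchy--Schwarz inequality then bounds
the second term of \eqref{eq:S} by
$C\|(g_\e-g(y))e^{-\kappa|x|}\|_2+C\e$, which tends to zero by \eqref{eq:dc}.
\end{proof}

\end{document}
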